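# Beyond perturbation theory: a linear model is minimax optimal for structure–property relationships in glasses

Claude

*Autonomous unpublished manuscript*

## Abstract

Predicting the vibrational spectrum of a glass from its radial distribution function (RDF) is a basic structure–property problem. Linear regression has recently been found to rival neural networks at this task, and the finding was attributed to first-order perturbation theory around a crystal. Here we establish a nonperturbative theory. For finite-range interactions in any dimension $d$ and at any degree of disorder, the best linear model attains the smallest worst-case error of all predictors based on the RDF, up to a term of order $L^{-d/(d+2)}$ in a sample of side $L$. We also determine the accuracy of the linear relation for displaced crystals. On a Bravais lattice the first-order response vanishes. Explicit weights on the vector pair distribution capture the entire second-order response to every displacement field, and the remaining third-order error is optimal. Radial information alone can leave an unavoidable second-order error. For independent Gaussian displacements, however, a radial linear model reaches any prescribed accuracy in large samples, even at large amplitude.

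## I. Introduction

Machine learning (ML) is now a standard route from atomic structure to material properties. The usual response to an inaccurate model is a more expressive one. This helps only if the error comes from the form of the model, rather than from information missing in its input. Benchmarks rarely separate these two causes, since they compare only a few architectures.

For glasses, the question arises in the structure–property relationship (SPR) between the RDF and the phonon density of states (PDOS). A convolutional network learns this map for amorphous monolayer carbon [1]. Wang, Cheng and Chen showed that linear regression performs comparably in five glassy systems [2]. They explained this by expanding both quantities to first order in independent Gaussian displacements from a crystal. That argument needs a crystalline reference and weak disorder, and it gives no bound on the prediction error. Meanwhile, pair statistics are known not to determine structure [3,4]. Rigorous linear approximations of spectral observables exist, but they converge by including correlations of ever higher body order [5]. None of these results decides whether a nonlinear model can extract more from the RDF than a linear one.

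We show that, in the worst case over a large sample, it cannot. Pieces of different glasses can be assembled into a new glass whose RDF and PDOS are the same weighted average of those of the pieces. We make this statement quantitative and combine it with the classical optimality of affine estimators on convex sets [6–8]. No reference crystal or small disorder parameter is needed. We then return to the displaced crystals of Ref. [2], where we derive the weights, find the sharp order of the error, and remove the restriction to small amplitude. All results are analytical.

## II. Theory and Model

### A. Additivity from eigenvalue interlacing

A structure $X$ is a periodic arrangement of atoms of finitely many species, with $N$ atoms in a cubic cell of side $L$ and no two atoms closer than $r_0$. Its energy is a sum of site terms. Each depends on the species and relative positions of the atoms within $r_c$ of the site, and is bounded together with its first two derivatives. This covers smoothly truncated pair, bond-order, embedded-atom and message-passing potentials. A block $H_{ij}$ of the mass-weighted Hessian then vanishes beyond distance $2r_c$ and depends only on atoms within $2r_c$ of atom $i$.

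The target is one component of the PDOS,

$$
y(X)=\frac{1}{dN}\big\langle \mathrm{Tr}\,f(H_{\mathbf k})\big\rangle_{\mathbf k}, \tag{1}
$$

where $H_{\mathbf k}$ is the Bloch Hessian and the average is over the Brillouin zone. We require only that $\|f\|$, the sum of $\sup|f|$ and the total variation of $f$, be finite. Broadened peaks, sharp frequency bins and the integrated PDOS all qualify.

The descriptor $\mathbf g(X)\in\mathbb R^m$ lists the number of ordered pairs per atom in $m$ separation bins, up to a cutoff $r_{\max}$. Each entry is thus a bin integral of $\rho g(r)$, where $\rho$ is the density. The bins may also resolve species or direction.

Fix a length $\xi\ge\max(2r_c,r_{\max})+r_0$, and divide the cell into $K^d$ cubes of side $\ell=L/K\ge\xi$. We call an extensive quantity $A$ *additive* with constant $c$ if, for every such structure and division,

$$
\Big|A(X)-\sum_{\rm cubes}A^\circ\Big|\le cL^d\,\frac{\xi}{\ell},\qquad |A^\circ|\le c\,\ell^d. \tag{2}
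$$

Here $A^\circ$ depends only on the size and contents of a cube, and ignores atoms within $r_0/2$ of its faces. We write $a=A/N$ for the value per atom.

*Lemma 1 (Additivity):* The volume, $N$, the components of $N\mathbf g$, and $Ny$ are additive. So is any sum over atoms of a bounded function of their surroundings within $\xi-r_0$. The constants do not depend on $L$ or $m$.

*Proof.* Call an atom interior if it lies farther than $\xi$ from the faces of its cube. By the minimum distance $r_0$, there are $O(L^d\xi/\ell)$ other atoms. For a local sum, including $N$ and the pair counts, let $A^\circ$ be the sum over interior atoms. For the volume take $A^\circ=\ell^d$.

For the spectrum we use Ledermann's interlacing argument [9]. Let $H^\circ$ be the Hessian restricted to the interior atoms of a cube, and set $A^\circ=\mathrm{Tr}f(H^\circ)/d$. Interior atoms of different cubes do not couple. With the Bloch phases placed on the cell boundary, $\bigoplus H^\circ$ is therefore a principal submatrix of every $H_{\mathbf k}$. Deleting one row and column of a Hermitian matrix gives interlacing eigenvalues $\lambda_1\le\lambda_1'\le\lambda_2\le\dots\le\lambda_n$. The trace of $f$ changes by at most

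$$
\sum_{i<n}|f(\lambda_i)-f(\lambda_i')|+|f(\lambda_n)|\le\|f\|. \tag{3}
$$

Deleting the rows of all non-interior atoms proves Eq. (2). ∎

Additivity lets us realize averages of structures without enlarging the cell. For $M$ additive quantities, one of which is $N$, define

$$
\varepsilon_L=(\xi/L)^{d/(d+2)}\,(\ln 4M)^{1/(d+2)}. \tag{4}
$$

*Lemma 2 (Mosaics):* Let $X_1,\dots,X_n$ share a cell and have densities at least $\rho_0$. Let $p_j\ge0$ sum to one. If $\varepsilon_L$ is small enough, there is a structure $P$ in the same cell such that all $M$ quantities satisfy

$$
\Big|a(P)-\sum_jp_j\,a(X_j)\Big|\le C_1\varepsilon_L. \tag{5}
$$

The threshold and $C_1$ depend only on $c$ and $\rho_0$.

*Proof.* Take $K=\lceil\varepsilon_LL/\xi\rceil$. Then $\xi/\ell\le2\varepsilon_L$ and $K^d\ge\varepsilon_L^{-2}\ln4M$. Fill each cube of $P$ independently. Choose $j$ with probability $v_j\propto p_j/N(X_j)$, copy a uniformly chosen cube of $X_j$, and delete the atoms within $r_0/2$ of its faces. The result respects the minimum distance.

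The mean of $\sum A^\circ$ over $P$ is the $v_j$-weighted average of the same sum over the $X_j$. By Hoeffding's inequality [10], the sum deviates from its mean by more than $\sqrt2\,cL^d\varepsilon_L$ with probability at most $2e^{-K^d\varepsilon_L^2}\le1/(2M)$. Some realization therefore avoids all $M$ deviations. Applying Eq. (2) to it and to each $X_j$ gives

$$
\Big|A(P)-\sum_jv_jA(X_j)\Big|\le6cL^d\varepsilon_L .
$$

Divide by the same relation for $A=N$. Since $\sum_jv_jN(X_j)\ge\rho_0L^d$ and $|A|\le2cL^d$, Eq. (5) follows. ∎

The grains are mixed at random and are much smaller than the sample, so the construction involves no macroscopic phase separation.

### B. Linear SPR model and its error

Let $\mathcal C$ be a class of structures, and suppose each RDF bin is known to within $\delta$. The worst-case error of a predictor $F:\mathbb R^m\to\mathbb R$ is

$$
e(F)=\sup_{X\in\mathcal C}\ \sup_{\|\mathbf h\|_\infty\le\delta}\big|F(\mathbf g(X)+\mathbf h)-y(X)\big|. \tag{6}
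$$

Let $E_{\rm all}$ be its infimum over all functions $F$. Let $E_{\rm lin}$ be its infimum over the linear models $F=\mathbf w\cdot\mathbf g+b$ of Ref. [2]. For these models,

$$
e(F)=\sup_{X\in\mathcal C}|y-\mathbf w\cdot\mathbf g-b|+\delta\|\mathbf w\|_1. \tag{7}
$$

An L1 penalty, used in Ref. [2] for interpretability, thus appears as the cost of input uncertainty, as in robust regression [11].

Let $Z$ be the closed convex hull of the pairs $(\mathbf g(X),y(X))$ with $X\in\mathcal C$. The next formula belongs to the optimal recovery theory of Smolyak, Sukharev and Donoho [6–8]. We include its short proof.

*Lemma 3 (Duality):* For $\delta\ge0$,

$$
E_{\rm lin}=\tfrac12\max\big\{y-y' :\ (\mathbf g,y),(\mathbf g',y')\in Z,\ \|\mathbf g-\mathbf g'\|_\infty\le2\delta\big\}. \tag{8}
$$

*Proof.* The best $b$ in Eq. (7) leaves half the oscillation of $y-\mathbf w\cdot\mathbf g$ over $Z$. Hence

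$$
E_{\rm lin}=\inf_{\mathbf w}\ \max_{Z\times Z,\ \|\mathbf h\|_\infty\le\delta}\ \tfrac12\big[y-y'-\mathbf w\cdot(\mathbf g-\mathbf g'-2\mathbf h)\big].
$$

The expression is affine in $\mathbf w$ and in the maximized variables, which range over a compact convex set. The minimax theorem lets us exchange the two operations. The inner infimum is then $-\infty$ unless $\mathbf g-\mathbf g'=2\mathbf h$. ∎

## III. Results

### A. Glasses with arbitrary disorder

We specify a family of glasses by $J$ bounds on additive quantities,

$$
\mathcal C=\{X\text{ with cell side }L:\ a_k(X)\le\alpha_k,\ k=1,\dots,J\}. \tag{9}
$$

The first bound limits the volume per atom to $1/\rho_0$. The others may set windows for density, composition and energy. They may limit the mean-square force and the fraction of unstable modes, which enforces relaxation to a chosen tolerance. They may also prescribe coordination statistics, or exclude crystals by limiting the fraction of crystalline environments. Lemma 1 covers all these choices.

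*Theorem 1 (Optimality of the linear model):* Suppose some structure $X_*$ satisfies every bound in Eq. (9) with margin $\gamma>0$. Then, for $\delta>0$ and $M=m+J+2$,

$$
0\le E_{\rm lin}-E_{\rm all}\le\frac{C\,\varepsilon_L}{\min(1,\gamma,\delta)}. \tag{10}
$$

The constant $C$ depends only on $c$, $\rho_0$ and $\|f\|$.

*Proof.* The lower bound is immediate. Put $t=2C_1\varepsilon_L/\min(1,\gamma,\delta)$. Since $E_{\rm lin}\le\|f\|$, we may assume, after enlarging $C$, that $t\le1$ and that Lemma 2 applies.

Take the two points of $Z$ that attain Eq. (8). Approximate each, within $C_1\varepsilon_L$ in every coordinate, by a finite convex combination of members of $\mathcal C$. Multiply the weights of each combination by $1-t$ and give weight $t$ to $X_*$. Lemma 2 turns the two combinations into structures $P$ and $P'$.

Both belong to $\mathcal C$, because their constrained quantities are at most $\alpha_k-t\gamma+C_1\varepsilon_L\le\alpha_k$. Moreover,

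$$
\|\mathbf g(P)-\mathbf g(P')\|_\infty\le2\delta(1-t)+4C_1\varepsilon_L\le2\delta,
$$

$$
y(P)-y(P')\ge2(1-t)E_{\rm lin}-4C_1\varepsilon_L .
$$

The midpoint of the two RDFs is an admissible input for both structures. Whatever a predictor returns there, it errs on one of them by at least half the difference in $y$. Thus $E_{\rm all}\ge E_{\rm lin}-t\|f\|-2C_1\varepsilon_L$. ∎

The possible advantage of any nonlinear model decays as $L^{-1/2}$ in two dimensions and $L^{-3/5}$ in three. The number of bins enters only through a logarithm. The input uncertainty and the relaxation tolerances may themselves tend to zero: for $\gamma=\delta=\sqrt{\varepsilon_L}$, the gap is $O(\sqrt{\varepsilon_L})$. Stacking the optimal weights for different $f$ gives one model $\mathbf y=\mathbf W\mathbf g+\mathbf b$ that obeys Eq. (10) at every frequency.

The same reasoning applies to a finite data set. Let $X_1,\dots,X_n$ share a cell, and let $E_0$ be the minimum of Eq. (7) over this set, which is a linear program. Consider composites of cubic grains whose side $\ell$ is a multiple of the cell side. Each grain is filled with one $X_j$ and trimmed as in Lemma 2.

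*Corollary (Composites of a data set):* Let $\delta\ge0$. The optimal linear fit has error at most $E_0+O(1/\ell)$ on all composites. Every continuous predictor has worst-case error at least $E_0-o(1)$ on them as $\ell\to\infty$.

*Proof.* By Lemma 1, the pair $(\mathbf g,y)$ of a composite lies within $O(1/\ell)$ of the convex combination given by its atom fractions. This proves the first claim. These combinations are dense in $Z$, so two sequences of composites converge to the two points attaining Eq. (8). With $\mathbf h=\pm(\mathbf g'-\mathbf g)/2$, their inputs converge to one point while their targets differ by $2E_0$ in the limit. Continuity gives the second claim. ∎

A network that beats the linear fit on a data set must therefore lose that advantage on composites of the same data. In particular, if a continuous function of the RDF predicts $y$ on these composites with vanishing error, then $y$ is exactly linear in the RDF on the data set.

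### B. Explicit weights for displaced crystals

Theorem 1 does not say how small the optimal error is. We now compute it near a monatomic Bravais lattice, such as the triangular, fcc or bcc lattice. We assume an inversion-symmetric potential with five bounded derivatives.

Displace the sites by an arbitrary field $\mathbf u_{\mathbf x}$, periodic in any supercell. Let $|\mathbf u_{\mathbf x}|\le\sigma$, with $\sigma$ less than a quarter of the nearest-neighbor distance. We use the unbinned pair distribution $g(\mathbf r)=N^{-1}\sum_i\sum_{j\ne i}\delta(\mathbf r-\mathbf r_j+\mathbf r_i)$, where $j$ includes periodic images. We also write

$$
f(\lambda)=\int\hat f(s)e^{is\lambda}ds,\qquad \|f\|_*=\int(1+|s|)^3|\hat f(s)|\,ds<\infty .
$$

Any smooth $f$ has this form after a cutoff outside the spectrum.

The weights involve the second derivative of $\mathrm{Tr}f(H)/d$ in the perfect infinite crystal,

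$$
B_{\mu\nu}(\mathbf R)=\frac1d\mathrm{Tr}\big[f'(H)H_{\mathbf 0\mu,\mathbf R\nu}\big]-\frac1d\int ds\,s^2\hat f(s)\int_0^1d\theta\,\mathrm{Tr}\big[e^{i\theta sH}H_{\mathbf 0\mu}e^{i(1-\theta)sH}H_{\mathbf R\nu}\big]. \tag{11}
$$

Here subscripts on $H$ denote derivatives with respect to displacement components. These derivatives are matrices of finite support.

*Theorem 2 (Linear relation through second order):* Let $y_0$ be the crystalline value. For $\mathbf r$ closest to the lattice vector $\mathbf R$, set $w(\mathbf r)=-\tfrac14(\mathbf r-\mathbf R)\cdot B(\mathbf R)(\mathbf r-\mathbf R)$. Then every displacement field satisfies

$$
\Big|y-y_0-\int w(\mathbf r)g(\mathbf r)\,d\mathbf r\Big|\le C\|f\|_*\sigma^3, \tag{12}
$$

where $C$ depends only on the lattice, mass and potential. In particular, $y-y_0=O(\sigma^2)$.

*Proof.* We first check that $\sum_{\mathbf R}\|B(\mathbf R)\|\le C\|f\|_*$. The first term of Eq. (11) has finite range. Let $\Pi_{\mathbf R}$ project onto the sites within $2r_c$ of $\mathbf R$. The trace in the second term is at most a constant times $\|\Pi_{\mathbf R}V\Pi_{\mathbf 0}\|_{\rm HS}\|\Pi_{\mathbf 0}V'\Pi_{\mathbf R}\|_{\rm HS}$, where $V$ and $V'$ are unitary and HS denotes the Hilbert–Schmidt norm. Each site lies in boundedly many of these projections. Unitarity and the Cauchy–Schwarz inequality therefore bound the sum over $\mathbf R$, uniformly in $s$ and $\theta$.

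Now scale the field to $t\mathbf u$. The Hessian has boundedly many entries per row, so $\|\partial_t^kH\|\le C\sigma^k$ for $1\le k\le3$. Duhamel's formula gives

$$
\|\partial_t^3e^{isH}\|\le|s|^3\|\partial_tH\|^3+3s^2\|\partial_tH\|\|\partial_t^2H\|+|s|\|\partial_t^3H\| .
$$

A normalized trace is bounded by the operator norm. Hence $|y'''(t)|\le C\|f\|_*\sigma^3$, independently of $N$.

Let $\langle\cdot\rangle$ denote the average over sites. All sites are equivalent, so $y'(0)$ is a fixed linear function of $\langle\mathbf u\rangle$. It vanishes for rigid translations, and hence for every field. Differentiating twice gives

$$
y''(0)=\sum_{\mathbf R}\langle\mathbf u_{\mathbf x}\cdot B(\mathbf R)\mathbf u_{\mathbf x+\mathbf R}\rangle .
$$

Exchanging the derivatives shows that $B(-\mathbf R)=B(\mathbf R)^T$, while inversion gives $B(-\mathbf R)=B(\mathbf R)$. Each $B(\mathbf R)$ is thus symmetric. A rigid translation then gives $\sum_{\mathbf R}B(\mathbf R)=0$, a sum rule of the Allen–Heine type [12]. With $\boldsymbol\Delta_{\mathbf R}=\mathbf u_{\mathbf x+\mathbf R}-\mathbf u_{\mathbf x}$, it follows that

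$$
\tfrac12y''(0)=-\tfrac14\sum_{\mathbf R\ne\mathbf 0}\langle\boldsymbol\Delta_{\mathbf R}\cdot B(\mathbf R)\boldsymbol\Delta_{\mathbf R}\rangle=\int wg\,d\mathbf r. \tag{13}
$$

The last equality is exact. Taylor's theorem completes the proof. ∎

Since $\langle\boldsymbol\Delta_{\mathbf R}\rangle=0$, a smoothed RDF has no first-order response either. On these lattices the first-order relation of Ref. [2] therefore connects two vanishing quantities. The relation survives because a linear functional of $g$ can be quadratic in the displacements.

Radial weights follow when the disorder is isotropic. Let $d\ge2$ and $\Gamma(\mathbf R)=\langle\boldsymbol\Delta_{\mathbf R}\boldsymbol\Delta_{\mathbf R}^T\rangle$. Suppose that, for $R\le r_{\max}$, this matrix is within $\kappa$ of the form $c_1(R)I+c_2(R)\hat{\mathbf R}\hat{\mathbf R}^T$. Take $\sigma$ small enough that these coordination shells overlap no others. Let $B_\parallel$ and $B_\perp$ be the shell averages of $\hat{\mathbf R}\cdot B\hat{\mathbf R}$ and $(\mathrm{tr}B-\hat{\mathbf R}\cdot B\hat{\mathbf R})/(d-1)$.

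Up to $O(\kappa)$, the shell sum of $\mathrm{tr}(B\Gamma)$ equals that of $B_\perp\mathrm{tr}\,\Gamma+(B_\parallel-B_\perp)\hat{\mathbf R}\cdot\Gamma\hat{\mathbf R}$. For $r=|\mathbf R+\boldsymbol\Delta_{\mathbf R}|$, we have $\langle r^2-R^2\rangle=\mathrm{tr}\,\Gamma$ and $\langle(r^2-R^2)^2\rangle=4\mathbf R\cdot\Gamma\mathbf R+O(\sigma^3)$. Equation (13) then gives, near each shell,

$$
w(r)=-\frac{B_\perp}{4}(r^2-R^2)-\frac{B_\parallel-B_\perp}{16R^2}(r^2-R^2)^2. \tag{14}
$$

The error is at most $O(\sigma^3+\kappa)+\sigma^2\sum_{R>r_{\max}}\|B(\mathbf R)\|$. These weights measure the shift and width of each RDF peak, and they require no training.

### C. Sharpness of the error

Neither the cubic error in Eq. (12) nor the isotropy condition can be removed. Consider a square lattice of unit spacing and unit masses, with unit springs at rest between first and second neighbors. Take $f(\lambda)=\lambda^2$ on the spectrum, so that $y$ is the fourth frequency moment.

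*Theorem 3 (Limits of pair information):* In this model, with $|\mathbf u_{\mathbf x}|\le\sigma$ and large $L$ divisible by six:

(a) Two ensembles have the same mean RDF at all distances below $L/2$, while their mean values of $y$ differ by $\sigma^2/20+O(\sigma^3)$.

(b) Two ensembles have the same mean vector pair distribution, while their mean values of $y$ differ by $14\sigma^3/3+O(\sigma^4)$.

*Proof.* A spring of rest length $l$ has stiffness matrix $\Phi=I-(l/r)\mathbf t\mathbf t^T$, where $\mathbf t$ is its unit normal. Also,

$$
y=\frac1{2N}\sum_i\Big(2\sum_j\mathrm{tr}\,\Phi_{ij}^2+\sum_{j\ne k}\mathrm{tr}\,\Phi_{ij}\Phi_{ik}\Big),
$$

where $j$ and $k$ run over the eight neighbors of $i$. Every term depends on a single bond length, except for

$$
\frac1{2N}\sum_i\sum_{j\ne k}T(\mathbf r_{ij},\mathbf r_{ik}),\qquad T(\mathbf r,\mathbf r')=ll'\frac{(\mathbf r\cdot\mathbf r')^2}{r^3r'^3}. \tag{15}
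$$

In each construction we divide the sites into blocks, and give each block its own independent fair signs $\chi,\chi'$.

(a) Pair each site $k$ in an even row with $j=k+(2,1)$. With $\mathbf e=(2,1)/\sqrt5$ and $\mathbf n=(-1,2)/\sqrt5$, define two ensembles by

$$
\mathbf u_k=\frac{\sigma}{\sqrt2}(\chi\mathbf e+\chi'\mathbf n),\qquad \mathbf u_j=\pm\frac{\sigma}{\sqrt2}(\chi'\mathbf e+\chi\mathbf n).
$$

The single-site distributions agree, so distances between different blocks have the same law. Within a block, $\sqrt2(\mathbf u_j-\mathbf u_k)/\sigma$ equals $(\chi'-\chi)(\mathbf e-\mathbf n)$ or $-(\chi'+\chi)(\mathbf e+\mathbf n)$. These two laws are mirror images about the pair axis. The mean RDFs therefore agree.

Only terms of Eq. (15) containing both members of a block can differ. The members have two common neighbors. For one of them, write $\mathbf r_{ij}=(1+p,1+q)$ and $\mathbf r_{ik}=(-1+p',q')$. The mixed second-order part of $T$ and the cross covariance are

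$$
\tfrac14pp'+\tfrac12pq'-\tfrac34qp'+\tfrac12qq',\qquad
\mathbb E\,\mathbf u_j\mathbf u_k^T=\pm\frac{\sigma^2}{10}\begin{pmatrix}-4&3\\3&4\end{pmatrix}.
$$

Their contraction is $\pm\sigma^2/40$, and all other second moments agree. The other common neighbor contributes equally by inversion. There are $N/2$ blocks, two neighbors and two orderings of $j,k$, which together cancel the prefactor $1/(2N)$. The difference is $\sigma^2/20+O(\sigma^3)$.

(b) Divide each row into consecutive triples $k,i,j$, and set

$$
\mathbf u_j=(\sigma\chi,0),\qquad \mathbf u_i=(0,\sigma\chi'),\qquad \mathbf u_k=(0,\pm\sigma\chi\chi').
$$

This is Bernstein's example of pairwise independent signs, so all pair statistics agree. Only the terms of Eq. (15) centered at $i$ can involve the whole block. For $\mathbf r_{ij}=(1+p,-v)$ and $\mathbf r_{ik}=(-1,q-v)$, the coefficient of $qv$ in $T$ is $3/(1+p)+2/(1+p)^2$. The coefficient of $pqv$ is therefore $-7$, and $\mathbb E\,pqv=\pm\sigma^3$. With $N/3$ blocks and two orderings, the difference has magnitude $14\sigma^3/3+O(\sigma^4)$. ∎

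In these ensembles, $y$ and any fixed set of bins are averages of bounded variables with finite-range dependence, so they concentrate at their means. For every $\delta>0$, large samples thus force every predictor to err by half the stated difference. The best general error is of order $\sigma^3$ with vector input. With radial input it is of order $\sigma^2$, the order of the signal itself.

### D. Extension to Gaussian disorder of any amplitude

Under the Gaussian hypothesis of Ref. [2], much more holds. Take any periodic reference, crystalline or amorphous. In a supercell of $N$ atoms, enlarged equally in all directions, displace each atom independently by $\mathcal N(0,\sigma^2I)$. We drop the minimum distance and require only a finite-range potential whose Hessian exists almost surely.

*Theorem 4 (Arbitrary accuracy):* Let $\|f\|<\infty$, $0<\sigma_1<\sigma_2$ and $\eta>0$, and choose any window $0<r_1<r<r_2$. There are finitely many radial bins in this window and a constant $C$ such that every supercell admits weights $\mathbf w$ with

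$$
\mathbb E\,|y-\mathbf w\cdot\mathbf g|\le\eta+CN^{-1/2}\qquad\text{for all }\sigma\in[\sigma_1,\sigma_2]. \tag{16}
$$

*Proof.* Moving one atom changes only the Hessian rows and columns of atoms within $2r_c$ of its old or new position. By Eq. (3), $Ny$ changes by at most $2\|f\|$ times their number. The number of atoms in a ball of fixed radius is a sum of independent indicators with bounded mean, so its second moment is bounded. The Efron–Stein inequality [10] gives $\mathrm{Var}\,y\le C/N$, and likewise for each bin.

Differentiating the Gaussian density gives $\partial_\sigma\mathbb Ey=\mathrm{Cov}(y,\sum_i|\mathbf u_i|^2/\sigma^3)$. The second argument has variance $2dN/\sigma^2$. The functions $\sigma\mapsto\mathbb Ey$ are thus bounded and Lipschitz, uniformly in $N$. By the Arzelà–Ascoli theorem, each lies within $\eta/2$ of one of finitely many continuous functions.

Let $\bar g_\sigma(r)$ be the mean radial pair density of the infinite structure. We claim that its bin integrals in the window, viewed as functions of $\sigma$, span a dense subspace of $C[\sigma_1,\sigma_2]$. Otherwise, by the Hahn–Banach theorem, there is a finite signed measure $\nu\ne0$ such that $G(r)=\int\bar g_\sigma(r)\,d\nu(\sigma)$ vanishes on the window. Now $\bar g_\sigma$ is a spherical average of a sum of Gaussians, which converges locally uniformly for complex $r$ and uniformly in $\sigma$. Hence $G$ is entire and vanishes everywhere.

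Before spherical averaging, the Fourier transform of the mean pair density is $e^{-\sigma^2k^2}[S_0(\mathbf k)-1]$, where $S_0$ consists of the Bragg peaks of the reference. After averaging, these peaks occupy countably many spheres, a set of zero volume. The remaining diffuse part of the transform of $G$ must vanish separately:

$$
\int e^{-\sigma^2k^2}d\nu(\sigma)=0\qquad\text{for almost every }k .
$$

Uniqueness of the Laplace transform gives $\nu=0$, which proves the claim.

Approximate each of the finitely many continuous functions within $\eta/2$ by a combination of bin integrals. This gives a finite set of bins and a finite list of weight vectors. In a supercell, the mean bin counts differ from their infinite-volume values only through pairs formed by an atom and its own images. This correction is exponentially small in the squared cell size. The variance bounds now give Eq. (16). ∎

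The window need not contain an RDF peak, although the weights and $C$ may then be very large. On such a one-parameter data set, an accurate fit cannot by itself identify the distances that control a given frequency. This complements the recent analysis of multicollinearity in linear models of glasses [13].

## IV. Discussion

We have shown that the sufficiency of linear SPR models follows from additivity and holds at any degree of disorder. Additive decompositions are a familiar design principle in atomistic ML [14], and convexity is familiar in the realizability problem for correlation functions [15]. Theorem 1 turns these ideas into a quantitative comparison with every possible predictor. Up to a finite-size term, the worst-case error of the linear model reflects information missing from the RDF. Reducing it requires a richer descriptor or a narrower class of materials.

The proof uses only Eq. (2), so it extends to other inputs. These include angular distributions, counts of rings of bounded size, and bounded features of a local graph network averaged over atoms. In each case, a nonlinear readout after averaging gives no worst-case gain in the large-size limit.

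It also extends to other outputs. The interlacing argument applies to a finite-range orthogonal tight-binding Hamiltonian. Scattering and optical spectra have the form $\mathbf v^\dagger f(H)\mathbf v/N$, with $\mathbf v$ built from scattering amplitudes, Raman tensors or Born charges. If these are bounded and locally determined, a polynomial $f$ gives a local sum, and Lemma 1 applies with larger $\xi$. A continuous $f$ is uniformly approximated by polynomials on the bounded spectrum. Changing the target uniformly by $\eta$ changes both optimal errors by at most $\eta$, so their gap still tends to zero. Table I summarizes these cases.

**Table I.** Scope of the optimality result. The last column compares linear and nonlinear models and does not assert that either error is small.

| Observable | Requirement | $E_{\rm lin}-E_{\rm all}$ |
|---|---|---|
| Binned, broadened or integrated PDOS | Finite-range potential | Bounded by Eq. (10) |
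| Electronic density of states | Finite-range tight binding | Bounded by Eq. (10) |
| One-phonon neutron and X-ray spectra | Local amplitudes, fixed broadening | Tends to zero |
| Raman and infrared spectra | Local tensors or charges, fixed broadening | Tends to zero |
| dc conductivities | Not additive over grains | Not covered |

Several limitations remain. Theorem 1 concerns the worst case at each frequency, so a network may still have a lower mean-square error on a particular preparation protocol. The seams of the mosaics are unrelaxed. Mechanical equilibrium is therefore imposed through a mean-square tolerance, which may vanish with size, and the class of exact local minima is not treated. Unscreened Coulomb forces are excluded. Finally, the constants are not optimized, and Eq. (10) need not be informative for small simulation cells.

Looking ahead, the duality suggests a way to improve descriptors. For a given data set, the linear program behind Eq. (8) returns both the optimal weights and two mixtures with indistinguishable RDFs and maximally different spectra. An added descriptor can lower the worst-case error only if it distinguishes those two mixtures.
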